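\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\tree{\mathcal{T}}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ini}{in}

\title{Dissimilarity maps on trees and products of generic matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the tropical Grassmannian contains the
$m$-dissimilarity vector of every weighted tree. We multiply generic matrices
along the paths of the tree, and find the monomials of the resulting
determinants by one expansion and one substitution.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

We will express the lengths of the subtrees of a weighted tree as degrees of
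determinants. The tools are the alternating, multilinear property of the
determinant and the notion of weighted degree. Recall that if each variable of
a polynomial ring is given a real weight, possibly negative, then the weight
of a monomial is the sum of the weights of its factors. For a nonzero
polynomial $F$, we let $\deg F$ be the largest weight of a monomial of $F$,
and $\ini(F)$ the sum of the terms having that weight. Throughout,
$[m]=\{1,\ldots,m\}$ and $2\le m\le n$. (For $m=1$ the ideal below is zero and
there is nothing to prove.)

\subsection{Subtree lengths and the tropical Grassmannian}

Let $\tree$ be a tree with leaves $1,\ldots,n$, and give each edge $e$ a real
length $\ell(e)\ge 0$. For an $m$-element set $S$ of leaves, let $\gamma(S)$
be the set of edges of the smallest subtree containing $S$. The
\emph{$m$-dissimilarity vector} $D_{m,n}(\tree,\ell)\in\R^{\binom nm}$ has
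coordinates
\begin{equation}
d_S=\sum_{e\in\gamma(S)}\ell(e).
\end{equation}

The Pl\"ucker ideal $I_{m,n}\subset\C[Z_S]$ consists of the polynomial
relations among the maximal minors of a generic $m\times n$ matrix. A vector
$w\in\R^{\binom nm}$ gives $Z_S$ the weight $w_S$, and the corresponding forms
$\ini_w(F)$, for $0\ne F\in I_{m,n}$, generate an ideal $\ini_w(I_{m,n})$. The
\emph{tropical Grassmannian} $\Trop(\Gr_m(\C^n))$ is the set of those $w$ for
which this ideal contains no monomial.

Speyer and Sturmfels \cite{SS} identified $\Trop(\Gr_2(\C^n))$ with the space
of trees, and Pachter and Speyer \cite{PS} asked whether trees also give
points of the tropical Grassmannian when $m>2$. Small values of $m$ were
settled by Bocci and Cools \cite{BC} and by Cools \cite{C}. The general answer
is due to Iriarte Giraldo \cite{I}, and it is also the main theorem of Manon's
paper \cite{M}.

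\begin{theorem}[Cools, Iriarte Giraldo]\label{main}
For every weighted tree $(\tree,\ell)$ with $n$ leaves,
\[
D_{m,n}(\tree,\ell)\in\Trop(\Gr_m(\C^n)).
\]
\end{theorem}

The proof in \cite{I} starts from Cools' reduction to ultrametric trees with
rational lengths. It then finds the valuation of a determinant of Puiseux
series, using column operations adapted to the tree and an inductive formula
for its total length. The proof in \cite{M} uses filtrations of branching
algebras for $SL_m(\C)$. Hirai and Yabe \cite{HY} approach the theorem through
a combinatorial formula for the principal minors of the matrix $(t^{d_{ij}})$.

The shortest earlier route that we know is contained in recent work of
Grinberg and Liber on greedoids. They build a matrix by recursion on a rooted
tree, and determine the valuations of its minors of all sizes
\cite[Proposition 4.2]{GL}. Their argument uses the Cauchy--Binet formula, and
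the total positivity of Vandermonde matrices prevents cancellation.
Theorem~\ref{main} follows by taking their edge functions to be
$\ell(e)\min(k,1,m-k)$ and keeping $m$ rows.

The proof below uses a matrix of the same general shape, but it needs no
induction on the tree, no smaller minors, no Cauchy--Binet formula and no
total positivity. Cancellation is excluded by a substitution which makes every
matrix diagonal. None of the results just cited is used.

\subsection{Products of matrices along paths}

Choose any vertex of $\tree$ as the root. Let $L_e$ be the set of leaves whose
path from the root contains the edge $e$, and put $k_e(S)=|S\cap L_e|$.
Deleting $e$ separates $L_e$ from the other leaves, so
\begin{equation}\label{hull}
e\in\gamma(S)\quad\Longleftrightarrow\quad 0<k_e(S)<m.
\end{equation}

For each edge $e$ and each $j\in[m]$, take a variable $x_{e,j}$ and a column
vector $a_{e,j}$. For each leaf $i$, take a column vector $v_i$. Each of these
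vectors consists of $m$ new variables. Define
\begin{equation}\label{matrix}
g_e=\sum_{j=1}^m x_{e,j}\,a_{e,j}\,a_{e,j}^{\mathsf T},
\qquad
u_i=g_{e_1}g_{e_2}\cdots g_{e_r}v_i,
\end{equation}
where $e_1,\ldots,e_r$ is the path from the root to $i$. Let
$P_S=\det(u_i)_{i\in S}$ be the maximal minors of the $m\times n$ matrix
$(u_1,\ldots,u_n)$.

\begin{proposition}\label{support}
Regard $P_S$ as a polynomial in the $x_{e,j}$ with coefficients in $\C[a,v]$.
The monomials with nonzero coefficient are exactly the products
\[
x^J=\prod_e\prod_{j\in J_e}x_{e,j},
\]
where, for each edge $e$, the set $J_e$ is any subset of $[m]$ of size
$k_e(S)$.
\end{proposition}

In Section~\ref{degrees} we recall why degrees of minors give points of the
tropical Grassmannian. In Section~\ref{paths} we prove
Proposition~\ref{support} and choose weights for which $\deg P_S=d_S$.

\subsection{Acknowledgements}

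Several ingredients come from earlier work. Realizing $D_{m,n}$ by a matrix
with generic coefficients is the strategy of \cite{C} and \cite{I}. The use of
a root and of the counts $k_e(S)$ follows \cite{M}. So does our weight vector
$(1,0,\ldots,0,-1)$, which is Manon's functional with value $1$ on each
fundamental weight, written in coordinates. The closest construction is that
of \cite{GL}: when their recursion is unwound, it is also a product along
paths, with a diagonal matrix for each edge. Their choice of matrices gives
positivity of the minors as well, which we do not address. What this note adds
is the direct proof by way of Proposition~\ref{support}.

\section{Degrees of minors}\label{degrees}

The following standard fact is a form of the easy direction of the fundamental
theorem of tropical geometry; compare \cite[Theorem 2.1]{SS}.

\begin{proposition}\label{trop}
Let $R$ be a polynomial ring over $\C$ with real weights on its variables.
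Suppose that the maximal minors $P_S$ of an $m\times n$ matrix over $R$ are
all nonzero, and put $w_S=\deg P_S$. Then $w\in\Trop(\Gr_m(\C^n))$.
\end{proposition}

\begin{proof}
Put $Q_S=\ini(P_S)$, and let $0\neq F\in I_{m,n}$ have degree $\delta$ with
respect to $w$. The part of weight $\delta$ in $F(P)$ is $\ini_w(F)(Q)$, and
$F(P)=0$. Hence the substitution $Z_S\mapsto Q_S$ sends $\ini_w(I_{m,n})$ to
zero. It sends no monomial to zero, because the $Q_S$ are nonzero elements of
a domain.
\end{proof}

\section{Path matrices for rooted trees}\label{paths}

We now return to the vectors $u_i$ defined in \eqref{matrix}.

\begin{proof}[Proof of Proposition~\ref{support}]
We first show that every monomial which occurs has the stated form. Fix an
edge $e$. The variables $x_{e,1},\ldots,x_{e,m}$ appear only in the columns
$u_i$ with $i\in L_e$. The paths from the root to these leaves agree up to
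$e$, so for $i\in L_e$ we have
\begin{equation}
u_i=h\,g_e\,z_i=\sum_{j=1}^m x_{e,j}\,(a_{e,j}^{\mathsf T}z_i)\;h\,a_{e,j},
\end{equation}
where the matrix $h$ does not depend on $i$, and neither $h$ nor the vector
$z_i$ involves $x_{e,1},\ldots,x_{e,m}$. Expand $P_S$ by linearity in the
$k_e(S)$ columns of this form. A term which uses the same $j$ twice has two
columns proportional to $h\,a_{e,j}$, and vanishes. Thus every monomial of
$P_S$ contains exactly $k_e(S)$ of the variables $x_{e,1},\ldots,x_{e,m}$,
each to the first power.

Conversely, let the sets $J_e$ be given. For each edge $e$ choose a bijection
$\pi_e\colon S\to[m]$ carrying $S\cap L_e$ onto $J_e$. Index the standard
basis of $\C^m$, in order, as $(b_i)_{i\in S}$, and substitute
\[
v_i=b_i,\qquad a_{e,\pi_e(i)}=b_i\qquad\text{for all $i\in S$ and all $e$.}
\]
Each $g_e$ becomes diagonal, with $g_eb_i=x_{e,\pi_e(i)}b_i$. The matrix
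$(u_i)_{i\in S}$ therefore becomes diagonal too, and $P_S$ becomes
\begin{equation}
\prod_{i\in S}\ \prod_{e\,:\,i\in L_e}x_{e,\pi_e(i)}
=\prod_e\ \prod_{i\in S\cap L_e}x_{e,\pi_e(i)}=x^J.
\end{equation}
The coefficient of $x^J$ in $P_S$ takes the value $1$ under this substitution,
so it is not the zero polynomial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Give $x_{e,1}$ the weight $\ell(e)$, give $x_{e,m}$ the weight $-\ell(e)$, and
give all other variables the weight $0$. The largest weight of a product of
$k$ distinct variables among $x_{e,1},\ldots,x_{e,m}$ is $\ell(e)$ if $0<k<m$,
and is $0$ if $k=0$ or $k=m$. By Proposition~\ref{support} and \eqref{hull},
each $P_S$ is nonzero and
\begin{equation}
\deg P_S=\sum_{e\,:\,0<k_e(S)<m}\ell(e)=d_S.
\end{equation}
Now apply Proposition~\ref{trop}.
\end{proof}

\begin{remark}
The proof applies to vertices of any valence and to zero or irrational
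lengths, and $\C$ may be replaced by any field. Since $P_S$ is linear in $v_i$
for $i\in S$, giving the entries of $v_i$ a weight $c_i$ adds
$\sum_{i\in S}c_i$ to $\deg P_S$. So the edges at the leaves may even have
negative lengths.
\end{remark}

\section{Examples}

We first follow the construction for $\Gr_3(\C^5)$. Let $\tree$ have internal
vertices $p,q,r$ and internal edges $e=pq$ and $f=qr$, of lengths $\alpha>0$
and $\beta>0$. Attach the leaves $1,2$ to $p$, the leaf $3$ to $q$, and the
leaves $4,5$ to $r$, all by edges of length $0$. With $r$ as the root, the
matrix is
\[
(\,g_fg_ey_1,\ \ g_fg_ey_2,\ \ g_fy_3,\ \ y_4,\ \ y_5\,).
\]
Here $y_i$ is $v_i$ multiplied by the matrix of the edge at $i$, so it
involves only variables of weight $0$. In the variables belonging to $e$ and
$f$, the heaviest monomials of $P_{134}$ and $P_{123}$ are
\[
x_{e,1}\cdot x_{f,1}x_{f,2}
\qquad\text{and}\qquad
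x_{e,1}x_{e,2}\cdot x_{f,1}x_{f,2}x_{f,3},
\]
of weights $\alpha+\beta=d_{134}$ and $\alpha=d_{123}$. The second shows the
purpose of the negative weights. The edge $f$ lies on the paths to all three
leaves $1,2,3$ but not in their subtree, and $x_{f,3}$ cancels the weight of
$x_{f,1}$. The three terms of the Pl\"ucker relation
\[
Z_{123}Z_{345}-Z_{134}Z_{235}+Z_{135}Z_{234}
\]
receive the weights $\alpha+\beta$, $2\alpha+2\beta$ and $2\alpha+2\beta$, so
its initial form is a binomial.

Next we keep the matrix \eqref{matrix} of an arbitrary tree and change the
weights. For each edge let $\varphi_e\colon\{0,\ldots,m\}\to\R$ be concave
with $\varphi_e(0)=0$, and give $x_{e,j}$ the weight
$\varphi_e(j)-\varphi_e(j-1)$. These weights are nonincreasing in $j$, so the
$k$ largest add up to $\varphi_e(k)$. Propositions~\ref{support}
and~\ref{trop} give
\begin{equation}\label{concave}
\Bigl(\sum_e\varphi_e\bigl(k_e(S)\bigr)\Bigr)_S\in\Trop(\Gr_m(\C^n)).
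\end{equation}
Such sums are the laminar concave functions of discrete convex analysis
\cite{Mu}. They are the functions treated in \cite{GL}, where the same
increments appear, up to sign, as exponents. The choice
$\varphi_e(k)=\ell(e)\,k(m-k)$ gives the sum of the pairwise distances in $S$,
which is the weighted dissimilarity vector of \cite{CGMS}.

Finally, \eqref{concave} includes all the tree functionals of \cite{M}. There
each edge carries a linear functional $h_e$ on the weight lattice of
$SL_m(\C)$ which is nonnegative on the positive roots, and $Z_S$ receives the
weight $\sum_e h_e(\omega_{m-k_e(S)})$. Here $\omega_1,\ldots,\omega_{m-1}$
are the fundamental weights and $\omega_0=\omega_m=0$. The simple roots are
$2\omega_k-\omega_{k-1}-\omega_{k+1}$, so the function
$\varphi_e(k)=h_e(\omega_{m-k})$ is concave. This recovers Manon's theorem
that every tree functional defines a point of $\Trop(\Gr_m(\C^n))$.

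\end{document}
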